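# A short proof of the critical corner theorem for Constraint Handling Rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christiansen and Kirkeby showed that a terminating CHR program is confluent modulo an equivalence exactly when each of its abstract critical corners is inconsistent, joinable or split-joinable. We give a short, self-contained proof. It allows arbitrary invariants and equivalences, propagation rules, and non-logical and incomplete built-ins.

## 1. Known results and contribution

Newman [N] reduced confluence of terminating systems to local confluence. Sethi [S] and Huet [H] did the same modulo an equivalence. The critical pair method of Knuth and Bendix [KB] was adapted to CHR with logical built-ins by Abdennadher, Frühwirth and Meuss [AFM, A], and extended to invariants by Duck, Stuckey and Sulzmann [DSS].

The theorem treated here is due to Christiansen and Kirkeby [CK, Theorems 7 and 8]. I recall two later treatments. Gall and Frühwirth [GF] handle logical built-ins and a restricted class of equivalences, and [CK2] recasts the meta-level method as a simulation. I know of no simpler proof of the full statement than that of [CK], although I could not search the literature.

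**What is new is the proof.** Apart from one test for shared variables, whether a corner is critical depends only on its *shape*: its rule names, predicate names and indices. One argument therefore takes all five kinds of critical corner directly to the meta-level, and the intermediate theory of subsumption disappears.

| Task | In [CK] | Here |
|---|---|---|
| Relating abstract and concrete joinability | Propositions 5–7 and 10, with no splitting constructed | Lemma A |
| Covering the critical corners | Subsumption, the five cases of Lemma 3, Theorem 4, both directions of Lemma 8 | First part of Lemma C |
| Commuting logical built-ins and guards | Taken for granted | Lemmas B and C |
| Passing from local to global confluence | Cited | Lemma D |

The only outside facts used are König's lemma and elementary properties of substitutions and most general unifiers.

Five definitions in [CK] admit a reading under which the theorem is false. The readings used here are marked [R1]–[R5]. Section 4 gives a counterexample to each alternative and is not needed for the proof.

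## 2. Definitions and statement

### Built-ins

Substitutions act on the right. We write E ≡ F when the expressions E and F differ by a renaming of variables.

Each built-in atom b has an *answer* Exe(b), which is *failure*, *error*, or a substitution with domain in vars(b). Applying *failure* or *error* to an expression yields *failure* or *error*, respectively. Sequences are evaluated from left to right, stopping at the first failure or error:

Exe(b,h) = γ Exe(hγ), where γ = Exe(b).

Some predicates, including unification `=`, are *logical* and are described by a theory 𝓑. If b is logical and Exe(b) ≠ *error*, then:

- **(L1)** 𝓑 ⊨ ∀(b ↔ ∃ȳ Exe(b)). Here ȳ lists the answer's new variables, a substitution is read as its equations, and *failure* is read as false.
- **(L2)** No instance of b gives *error*.

We use the usual conventions, tacit in [CK]. Answers are idempotent, their new variables are fresh, and Exe respects renaming. The theory 𝓑 is consistent, and there are infinitely many constants, for example the numerals.

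### States and steps

A program is a finite set of rules r: K \ D ⇔ g | C. The head consists of user constraints that are kept (K) or deleted (D). The guard g is a sequence of built-ins, and C is the body.

A *store* S is a finite set of atoms with distinct indices. Let Rec(S) be the set of *records* r@i₁…iₙ, where r is a rule with n head atoms and the iₖ are distinct indices of user constraints in S **[R1]**. A *state* is *failure*, *error*, or a pair ⟨S,T⟩ with T ⊆ Rec(S), taken up to renaming of variables and indices.

A step from Σ = ⟨S,T⟩ is given by a *redex*, of which there are two kinds.

1. A built-in b in S is a redex with result (Σ−b) Exe(b). Its *shape* is its predicate together with its index.

2. Take a fresh copy of a rule and instantiate its head variables so that the head matches distinct atoms of S. Its *shape* is the corresponding record, which must not be in T. Form Σ′ from Σ by deleting D and all records mentioning D, adding C with fresh indices, and adding the record if D is empty. This rule instance is a redex with result Δ if

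   (Σ,Σ′) Exe(g) ≡ (Σ,Δ).  **(1)**

Condition (1) says that the guard succeeds, instantiates nothing in Σ, and passes its bindings to the body **[R2]**. Both this test and the atoms added depend only on the rule and the matched atoms, up to fresh names. In a given state, the shape of a redex determines its result.

Fix an *invariant* I, that is, a set of states closed under steps. From now on all states belong to I, and ≈ is an equivalence on them. Call a predicate *safe* if it is logical and I-complete. The latter means that its atoms never give *error* when they occur in states or in guards of redexes.

A *corner* has the form y ← x → y′ or y ≈ x → y′. Its *ancestor* is x, its *wings* are y and y′, and its *shape* consists of the shapes of its redexes. It is *joinable* if y →* z ≈ z′ and y′ →* z′ for some z and z′.

The program is *locally confluent modulo ≈* if all corners are joinable. It is *confluent modulo ≈* if y and y′ can be joined in this way whenever x ≈ x′, x →* y and x′ →* y′ **[R3]**.

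### The meta-level

The meta-language has equality, conjunction, and a name for every CHR object. As in [CK], it can express the constraints and wings described below.

An *abstract state* is a meta-term with a constraint, written "Σ where Φ". A *solution* is a valuation of its meta-variables that satisfies Φ. The abstract state *covers* the values of Σ under its solutions.

- In an *abstract step* A → A′, the variables of A′ and of the step's label that do not occur in A are fresh. Every common solution gives a concrete step (*soundness*). Every solution of A extends to a common solution, and every state covered by A′ arises in this way (*completeness*) **[R4]**.
- In an *abstract equivalence* A ≈ A′, every common solution gives equivalent states, and every state covered by either side occurs in such a pair.

### Abstract critical corners

The following shapes are *critical*. Their built-ins range over the predicates that can occur in states.

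- **α₁:** two different records sharing an index that at least one of the rules deletes.
- **α₂:** a record whose rule has an unsafe predicate in its guard, and a built-in.
- **α₃:** two built-ins with different indices, at least one of them unsafe.
- **β₁, β₂:** a single record or a single built-in, provided ≈ is not the identity.

For each critical shape, up to renaming of indices, take variable-disjoint copies of the rules and atoms p(x₁,…,xₙ) that it names, indexed as it prescribes. Apply a most general unifier identifying atoms with equal indices, and discard the shape if there is none. Call the resulting rules and built-ins the *labels*.

Let S₀ consist of the labels' head atoms and the built-in labels. Let T₀ be Rec(S₀) minus the records in the shape. Regard all variables as meta-variables, and add three more, S⁺, T⁺ and T⁻. The *abstract critical corner* of the shape has the ancestor

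Σ = ⟨S₀ ⊎ S⁺, (T₀ ⊎ T⁺) ∖ T⁻⟩ where Φ.

The constraint Φ says that:

- T⁺ ⊆ Rec(S₀ ⊎ S⁺) ∖ Rec(S₀) and T⁻ ⊆ T₀;
- Σ belongs to I and the labels are redexes of Σ;
- for α₂, the guard and the built-in share a variable;
- for β₁ and β₂, a further meta-variable y is a state with y ≈ Σ **[R5]**.

Each label gives a wing, namely an abstract state reached by an abstract step with that label. For β₁ and β₂, the other wing is "y where Φ". Thus each solution of Φ determines a concrete corner, which is said to be *covered*.

An abstract corner is:

- *inconsistent* if Φ has no solution;
- *joinable* if abstract derivations from its wings end in abstractly equivalent states;
- *split-joinable* if Φ is equivalent to a possibly infinite disjunction ⋁Φᵢ such that each *piece*, obtained by replacing Φ with Φᵢ and forming the wings anew, is inconsistent or joinable.

These are Definitions 13, 25 and 26 of [CK] in a common notation. That paper also discards shapes whose guard conditions cannot be met. Their corners are inconsistent, so this makes no difference.

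> **Theorem.** A program is locally confluent modulo ≈ if and only if each of its abstract critical corners is inconsistent, joinable or split-joinable. If the program terminates on I, this condition is also equivalent to confluence modulo ≈.

## 3. Proof

**Lemma A.** *An abstract critical corner is inconsistent, joinable or split-joinable if and only if every corner it covers is joinable.*

*Proof.* (⇒) The first two alternatives are splittings with one piece. A solution of Φ solves some Φᵢ, so that piece is consistent and hence joinable. By completeness, extend the solution to its wings and then along its two abstract derivations. The extensions do not conflict, because the added variables are fresh. Soundness gives two concrete derivations ending in equivalent states.

(⇐) Split Φ into its individual solutions. For a solution v, let Φᵥ equate each meta-variable with the name of its value under v. Then Φ ⇔ ⋁Φᵥ, and each piece covers a single corner. Write that corner's wings and joining derivations using names. Each resulting abstract step or equivalence has just one instance, which is true, so it is sound and complete. Hence every piece is joinable. ∎

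To compare answers, we compare their ground instances. Fix a model of 𝓑. For an expression E and a sequence g of logical atoms, put

[E | g] = {Eσ : σ maps all variables to ground terms and gσ is true in the model}.

Write [E] when g is empty, and put [*failure*] = ∅. Replacing the variables of E by distinct new constants shows that

[E] ⊆ [F] implies that E is an instance of F; hence [E] = [F] implies E ≡ F.  **(2)**

**Lemma B.** *Let g be logical with Exe(g) ≠ error. Then (a) [E Exe(g)] = [E | g] for every E, and (b) no instance of g gives error.*

*Proof.* Applied to `=`, (L1) says that the function symbols of the model are injective and have disjoint ranges. So equations with ground left sides are solvable in the model exactly when they are solvable by ground terms.

(a) First let g be a single atom b with answer γ. If γ is *failure*, both sides are empty. Otherwise, by (L1), bσ is true exactly when σ can be changed on the new variables of γ so that σ = γσ. By idempotence, the ground substitutions satisfying this equation are those of the form γτ with τ ground. Since E contains none of the new variables, [E | b] = [Eγ].

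For g = (b,h), apply this to the pair (E,h) and keep the pairs whose second component is true. This gives [E | b,h] = [Eγ | hγ], or ∅ if b fails. Induction on the length of g finishes (a).

(b) Again use induction on the length. Let g = (b,h) and γ = Exe(b), and consider an instance gθ. By (L2), δ = Exe(bθ) is not *error*. If δ is *failure*, we are done. Otherwise (a) gives

∅ ≠ [hθδ] = [hθ | bθ] ⊆ [h | b] = [hγ].

So b succeeds and, by (2), hθδ is an instance of hγ. Since hγ does not give *error*, neither does hθδ. ∎

**Lemma C.** *Every corner is covered by an abstract critical corner or is joinable.*

*Proof.* Let the ancestor be Σ = ⟨S,T⟩. Suppose first that the shape is critical and that, for α₂, the guard and the built-in share a variable.

The redexes are a simultaneous instance of the variable-disjoint copies used for this shape. The instantiating substitution identifies atoms with equal indices, since these become the same atom of S. It therefore factors through the most general unifier, and the remaining factor gives values to the meta-variables of the labels. With these values, put

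S⁺ = S ∖ S₀,  T⁺ = T ∖ Rec(S₀),  T⁻ = T₀ ∖ T.

The records of the redexes are not in T, so (T₀ ⊎ T⁺) ∖ T⁻ = T. For β₁ and β₂, let y be the equivalent wing. This is a solution of Φ that yields the given corner.

Every other corner falls under one of four cases.

*(i) The two redexes have the same shape, or the corner is x = x → y′.* The wings are equal or one step apart.

*(ii) There are two rule redexes with different records, and neither deletes an atom matched by the other.* Each step leaves the other's atoms unchanged and does not add the other's record. So both orders are possible. They delete and add the same atoms and records.

*(iii) There are two safe built-ins b and c.* Neither gives *error*, so by (L2) neither order of evaluation does. With E = Σ−b−c, the two orders end in E Exe(b,c) and E Exe(c,b). By Lemma B(a), both have the set of ground instances [E | b,c]. So both are *failure*, or they are the same state by (2).

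*(iv) There are a built-in b and a rule redex whose guard g is logical or shares no variable with b.* Let Σ′ and Δ be as in (1), and let θ = Exe(b). The atom b is still in Δ, so Δ → (Δ−b)θ. If θ is *failure* or *error*, this reaches the other wing. Otherwise it suffices to prove

(Σ,Σ′)θ Exe(gθ) ≡ (Σ,Δ)θ.  **(3)**

Indeed, with b deleted throughout, (3) is condition (1) for a step (Σ−b)θ → (Δ−b)θ by the same rule on the same indices.

If g and b share no variable, then gθ = g, the substitutions θ and Exe(g) commute, and the renaming in (1) fixes the variables of b. Applying θ to (1) gives (3).

If g is logical, Lemma B(a) turns (1) into

[(Σ,Σ′) | g] = [(Σ,Δ)].

On each side, keep the pairs whose first component lies in [Σθ]. Since θ involves only variables of Σ and fresh variables, this leaves

[(Σ,Σ′)θ | gθ] = [(Σ,Δ)θ].

By Lemma B(b), gθ does not give *error*. Lemma B(a) and (2) now yield (3). ∎

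**Lemma D** (Sethi, Huet). *A terminating program that is locally confluent modulo ≈ is confluent modulo ≈.*

*Proof.* Each state x has finitely many successors, so by König's lemma its derivations have a maximum length h(x). Give x the weight 3^h(x). Any two proper descendants of x together weigh less than x.

Let N(x) be the set of ≈-classes of irreducible states reachable from x. It is nonempty and can only shrink along a derivation. We show by induction on the total weight of x and y that

*if x ≈ y, then N(x) and N(y) are the same singleton.*

First, N(x) is a singleton. This is clear if x is irreducible. Otherwise take any successors x₁ and x₂, and join them by xₖ →* zₖ with z₁ ≈ z₂. The induction hypothesis for (x₁,x₁), (z₁,z₂) and (x₂,x₂) shows that N(x₁) = N(z₁) = N(z₂) = N(x₂) is a singleton. So all successors have the same singleton, which is N(x). Likewise, N(y) is a singleton.

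If x and y are both irreducible, then N(x) = N(y) because x ≈ y. Otherwise, by symmetry, let x → x₁. Joining the corner y ≈ x → x₁ gives x₁ →* z and y →* z′ with z ≈ z′. The pair (z,z′) weighs less than (x,y), so N(x) = N(z) = N(z′) = N(y).

Hence any descendants of equivalent states reduce to equivalent irreducible states. ∎

**Proof of the Theorem.** By Lemma A, the condition on abstract critical corners says that all covered corners are joinable. By Lemma C, this holds exactly when all corners are joinable, which is local confluence. Confluence always implies local confluence, and Lemma D gives the converse under termination. ∎

**Credit for techniques.** Factoring an overlap through a most general unifier comes from [KB]. Comparing expressions by their ground instances is standard in unification theory [LMM]. Case (iv) is a form of the monotonicity of CHR [A]. The weight in Lemma D is a numerical version of the multiset ordering [DM].

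## 4. The five readings

In each example, I consists of the states reachable from the given start states. Unless stated otherwise, the start histories are empty and ≈ is the identity.

**[R1] Records.** We use the description of Rec in Section 4.1 and the appendix of [CK]. Its Definition 9 instead admits only records of rules that can apply.

Take r₁: p(X) ⇔ q, r₂: p(X) ⇔ s and the propagation rule r₃: p(a) ⇒ t. Start from ⟨{1:p(a)}, {r₃@1}⟩. Under the narrower reading, no abstract critical ancestor has this history, because r₃ cannot apply to p(X). All abstract critical corners are then inconsistent, although q and s are distinct final states.

**[R2] The head test.** In [CK], "the guard does not instantiate the head H" is written H Exe(g) = H. We read this up to renaming, since the choice of most general unifier is unspecified.

Take p(X,Z) ⇔ f(X,Z)=f(Y,W) | q and start from {p(A,B), A=B}. Exe may answer the guard with [Y/A, W/B] on p(A,B), but with [B/W, Y/W] on p(B,B). With the literal test, both q and p(B,B) are final, yet there is no critical shape.

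The proof also covers the literal test whenever Exe avoids this anomaly, that is, whenever an instance of a redex that passes the test up to renaming also passes it literally. This is needed only in the sentence after (3).

**[R3] Confluence.** We use Definition 1 of [CK], the notion in Huet's theorem. Definition 6 there omits the initial equivalence x ≈ x′. Sufficiency for that weaker notion follows from our theorem, but necessity is false.

Take a ⇔ b with start states a and c, and let a ≈ c. The weaker property holds, but the corner c ≈ a → b is not joinable.

**[R4] Completeness.** We require each *solution* of A to extend, as Proposition 7 of [CK] needs. It is not enough that each covered *state* has a step under some other valuation. Take the non-confluent program

s(X,Z) ⇔ p(X),  s(X,Z) ⇔ q(X),  p(X) ⇔ t(X),  q(X) ⇔ Y is 1−X | t(Y),

and start from s(x,z) with x,z ∈ {0,1}. Its only abstract critical corner has wings p(x) and q(x). The weaker reading allows steps from them to

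- t(x) where x ∈ {0,1} ∧ z ∈ {0,2}, and
- t(w) where x ∈ {0,1} ∧ ((z=1 ∧ w=1−x) ∨ (z=2 ∧ w=x)).

These are abstractly equivalent through z=2, so the corner would count as joinable.

**[R5] Splitting the equivalent wing.** Proposition 4 of [CK] puts y ≈ Σ in the constraint of the wing. Putting it in Φ covers the same corners, and makes explicit that a splitting may constrain y.

This is necessary. Take a ⇔ e, b ⇔ c and c ⇔ e, with start states a ≈ b. The program is confluent modulo ≈. If the wing y of y ≈ a → e must cover both a and b, an abstract derivation from it has the same length for both. But a admits only one step, while b needs two.

## References

The entries [CK2], [DM], [GF] and [LMM] are cited from memory. No proof above depends on a cited result.

- **[A]** S. Abdennadher. Operational semantics and confluence of constraint propagation rules. CP 1997.
- **[AFM]** S. Abdennadher, T. Frühwirth, H. Meuss. On confluence of Constraint Handling Rules. CP 1996.
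- **[CK]** H. Christiansen, M. H. Kirkeby. On proving confluence modulo equivalence for Constraint Handling Rules. arXiv, November 2016.
- **[CK2]** H. Christiansen, M. H. Kirkeby. Confluence of CHR revisited: invariants and modulo equivalence. LOPSTR 2018.
- **[DM]** N. Dershowitz, Z. Manna. Proving termination with multiset orderings. *Comm. ACM* 22, 1979.
- **[DSS]** G. Duck, P. Stuckey, M. Sulzmann. Observable confluence for Constraint Handling Rules. ICLP 2007.
- **[GF]** D. Gall, T. Frühwirth. Confluence modulo equivalence with invariants in Constraint Handling Rules. FLOPS 2018.
- **[H]** G. Huet. Confluent reductions. *J. ACM* 27, 1980.
- **[KB]** D. Knuth, P. Bendix. Simple word problems in universal algebras. Pergamon Press, 1970.
- **[LMM]** J.-L. Lassez, M. Maher, K. Marriott. Unification revisited. In *Foundations of Deductive Databases and Logic Programming*, 1988.
- **[N]** M. Newman. On theories with a combinatorial definition of "equivalence". *Ann. Math.* 43, 1942.
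- **[S]** R. Sethi. Testing for the Church–Rosser property. *J. ACM* 21, 1974.
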